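\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The exact index of the Eisenstein ideal of square-free level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At prime level, Mazur computed the index of the Eisenstein ideal and showed that this ideal is the annihilator of the cuspidal group. We settle both questions for every square-free level, with no prime inverted. The second statement can fail at $2$, by a factor doubly exponential in the number of primes dividing the level. We also treat the $2$-parts of the indices left open by Yoo. Some of them depend on Legendre symbols.
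\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The newform of weight $2$ and level $11$ satisfies $a_r\equiv 1+r \pmod 5$ for all primes $r\ne 11$. Mazur \cite{M77} found the largest modulus of such a congruence at every prime level $N$. If $\T$ is the Hecke ring and $I$ its Eisenstein ideal, then $\T/I$ is cyclic of order the numerator of $\frac{N-1}{12}$. Moreover, $I$ is exactly the annihilator of the cuspidal group $\cC$ of $J_0(N)$.

Now let $N$ be square-free. Following Ribet and Wake \cite{RW22}, we take \emph{the Eisenstein ideal} $I\subseteq \T=\T(N)$ to consist of the images of those Hecke operators that kill all Eisenstein series of weight $2$ and level $N$. For each divisor $M>1$ of $N$, it lies in
$$
I_M:=(U_p-1 \ \text{ for } p\mid M,\quad U_p-p\ \text{ for } p\mid N/M,\quad T_r-r-1\ \text{ for } r\nmid N),
$$
where $p$ and $r$ denote primes. Put $\varphi(N)=\prod_{p\mid N}(p-1)$ and $\psi(N)=\prod_{p\mid N}(p+1)$. Yoo \cite{Y1,Y2} proved that the index of $I_M$ is the numerator of $\varphi(N)\psi(N/M)/24$ up to a power of $2$, with equality if $N/M$ is odd and greater than $1$. He left the $2$-part open when $M=N$ and when $N/M$ is even. Ohta \cite{Oh14} obtained similar results, away from $2$, with Atkin--Lehner operators in place of the $U_p$. Ribet and Wake showed that $I$ and $\Ann_\T(\cC)$ agree at the primes not dividing $6N$.

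In this paper we remove the restrictions on the primes. Let $N>2$ have $t$ prime factors, and put
\begin{gather*}
\alpha=\begin{cases}4&\text{if some $p\mid N$ is $3 \bmod 4$,}\\ 2&\text{otherwise,}\end{cases}\qquad
\beta=\begin{cases}3&\text{if some $p\mid N$ is $2 \bmod 3$,}\\ 1&\text{otherwise,}\end{cases}\\
b=\begin{cases}2^{t-2}-1&\text{if $N$ is even,}\\ 0&\text{if $N$ is odd,}\end{cases}\qquad
h(N)=\frac{(\varphi(N)\psi(N))^{2^{t-1}}}{24^{\,2^t-1}\,\psi(N)}.
\end{gather*}

\begin{thm}\label{A}
We have $\#(\T/I)=2^{b}\,\alpha\,\beta\,\gcd(24,N^3)\,h(N)$.
\end{thm}

\begin{thm}\label{B}
Let $a=1$ if the odd part of $N$ is composite and all its prime factors are $1 \bmod 8$, and let $a=0$ otherwise. Then $I\subseteq\Ann_\T(\cC)$ and
$$[\Ann_\T(\cC):I]=2^{a+b}.$$
In particular, the two ideals agree at every odd prime. They are equal if and only if $N$ is a prime, or twice a prime, or odd with a prime factor that is not $1\bmod 8$.
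\end{thm}

The generalized Ogg conjecture, that $\cC=J_0(N)(\Q)_{\rm tors}$, is proved in the recent preprint \cite{NNWZZ}. We do not use this result, but with it Theorem \ref{B} describes the annihilator of the rational torsion.

The next two theorems concern the cases left open by Yoo.

\begin{thm}\label{C}
Let $\delta$ be the greatest common divisor of the numbers $p+1$, for the odd primes $p\mid N$, together with $4$ if $N$ is odd and with $8$ if $N$ is even. Then the index of $I_N$ is the numerator of $\delta\varphi(N)/24$.
\end{thm}

When $N/M$ is even, the $2$-part of the index of $I_M$ is either the same as at level $N/2$ or twice as large. Theorem \ref{E} decides between the two in terms of a self-dual binary code $\cK$, formed by the values at the cusps of certain functions on $X_0(N/2)_{/\F_2}$. We do not have a closed formula for $\cK$ in general, so in this case our answer is only a criterion. The following special case shows that the outcome is not governed by congruences on the individual primes.

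\begin{thm}\label{D}
Let $N=2pp'$, with distinct primes $p\equiv p'\equiv 3\pmod 4$. The index of $I_p$ is $(p-1)(p'^2-1)/4$ if $p'$ is a square modulo $p$, and $(p-1)(p'^2-1)/8$ otherwise.
\end{thm}

We comment briefly on the proofs. As in the work of Mazur and Ohta, we measure congruences by constant terms. In \S2 we reduce all the theorems to the determination of one lattice $R$, made of the residues of forms whose non-constant Fourier coefficients are integers. In \S3 we determine $R$ one prime at a time. Non-integral constant terms are controlled by the differential $dj/j$. In characteristic $2$ this differential has a divisor of the form $2Z-(\text{cusps})$, and the Riemann--Roch theorem for $Z$ produces both $\cK$ and the factor $2^b$. In \S4 we deduce the theorems. The other problem studied in \cite{Y1}, that of multiplicities, is not treated here.

\subsection{Notation}
All levels are square-free. The cusps of $X=X_0(N)$ are rational and are indexed by their widths $w\mid N$. We write $[w]$ for the cusp of width $w$, so that $[1]=\infty$. Let $\Div$ be the group of cuspidal divisors, $D$ its subgroup of degree zero, and $W=\sum_{w\mid N} w[w]$. We write $D(N)$, $W(N)$, and so on, when the level has to be shown. A subscript $\ell$ on a $\Z$-module means $\otimes\,\Z_\ell$. For lattices $A,B$ in one vector space, $[A:B]$ is the generalized index. We put $q=e^{2\pi iz}$.

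\section{Eisenstein series and their residues}

\subsection{Hecke algebras and duality}
Let $M_2(N)=S_2(N)\oplus E_2(N)$ be the space of weight $2$ forms on $\Gamma_0(N)$ with rational coefficients, split into its cuspidal and Eisenstein parts. For $G\in M_2(N)$, let $r_w(G)$ be the residue of $G\,dq/q$ at $[w]$. It is $w$ times the constant term of $G$ at that cusp. The map $\Res(G)=\sum_w r_w(G)[w]$ has kernel $S_2(N)$ and identifies $E_2(N)$ with $D\otimes\Q$. Put
$$
\cM=\{G\in M_2(N): a_k(G)\in\Z \text{ for all } k\ge1\},\qquad \cE=\cM\cap E_2(N),\qquad R=\Res(\cM).
$$
We call $G\in\cM$ \emph{integral} if $a_0(G)\in\Z$ as well, and similarly over $\Z_\ell$.

Let $\widetilde\T$ be the ring of Hecke operators on $M_2(N)$, and let $\widetilde I$ be the annihilator of $E_2(N)$. Then $I$ is the image of $\widetilde I$ in $\T$. No nonzero form of weight $2$ is constant. Hence the pairing $(T,G)\mapsto a_1(TG)$ identifies $M_2(N)$, $S_2(N)$ and $E_2(N)$ with the $\Q$-duals of the free $\Z$-modules $\widetilde\T$, $\T$ and $\widetilde\T/\widetilde I$. It identifies $\cM$ with $\Hom(\widetilde\T,\Z)$.

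\begin{lem}\label{dual}
For $G\in M_2(N)$ let $\chi_G:\widetilde\T\to\Q/\Z$ be the character $T\mapsto a_1(TG)$. If $E\in E_2(N)$, then $\chi_E$ factors through $\T$ if and only if $\Res(E)\in R$. This gives an isomorphism
$$R/\Res(\cE)\simeq\Hom(\T/I,\Q/\Z).$$
\end{lem}

\begin{proof}
As $\T$ is free, the characters that factor through it are the $\chi_f$ with $f\in S_2(N)$. We have $\chi_E=\chi_f$ exactly when $E-f\in\cM$, which proves the first claim. Likewise the characters of $\widetilde\T/\widetilde I$ are the $\chi_E$, and $\chi_E=0$ exactly when $E\in\cE$.
\end{proof}

\subsection{Eisenstein series}
Let $e(z)=-\frac1{24}+\sum_{k\ge1}\sigma(k)q^k$. The space $E_2(N)$ consists of the sums $E=\sum_{d\mid N}c_d\,e(dz)$ with $c_d\in\Q$ and $\sum c_d/d=0$. The usual formula for the constant terms reads
\begin{equation}\label{res}
r_w(E)=-\frac1{24}\sum_{d\mid N}\frac{w\,c_d}{\gcd(d,w)^2}.
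\end{equation}
The Dirichlet series of $E$ is $\zeta(s)\zeta(s-1)\sum c_dd^{-s}$. So $E\in\cE$ if and only if all $c_d$ are integers.

\begin{lem}\label{det}
We have $[D:\Res(\cE)]=N^{1-2^{t-1}}h(N)$.
\end{lem}

\begin{proof}
Formula \eqref{res} defines a map $\Q^{2^t}\to\Div\otimes\Q$ with matrix
$-\frac1{24}\bigotimes_{p\mid N}\left(\begin{smallmatrix}1&1\\ p&1/p\end{smallmatrix}\right)$.
Its determinant is $\pm24^{-2^t}(\varphi(N)\psi(N)/N)^{2^{t-1}}$. The image of $(c_d)$ has degree $-\frac{\psi(N)}{24}\sum c_d/d$, and $\sum c_d/d$ maps $\Z^{2^t}$ onto $N^{-1}\Z$. So the index is the absolute value of the determinant divided by $\psi(N)/(24N)$.
\end{proof}

Let $M>1$ divide $N$, and put $L=N/M$. Define
$$
E_M=\sum_{d\mid N}\mu(d)\gcd(d,M)\,e(dz),\qquad C_M=\sum_{w\mid M}\mu(w)[Lw],\qquad \rho_M=\frac{\varphi(N)\psi(L)}{24}.
$$
The series $E_M$ is the normalized eigenform whose eigenvalues appear in the definition of $I_M$. By \eqref{res},
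\begin{equation}\label{resE}
\Res(E_M)=\pm\frac{\rho_M}{L}\,C_M .
\end{equation}
The ring $\T/I_M$ is a quotient of $\Z$, so Lemma \ref{dual} gives
\begin{equation}\label{indexM}
\#(\T/I_M)=\max\{n\ge1 : \Res(E_M)/n\in R\}.
\end{equation}
For a prime $p\mid N$ we also use $F_p=e(z)-p\,e(pz)\in\cE$. Its constant term at $\infty$ is $\frac{p-1}{24}$.

\subsection{The cuspidal group}
The two usual actions of $\T$ on $J_0(N)$ are conjugate under $w_N$, which preserves $\cC$. They therefore give the same ideal $\Ann_\T(\cC)$. We use the action for which $\Res$ is equivariant. It is then clear that $I$ kills $\cC$.

By \cite[Theorem 3.1]{Y2}, the order $n_M$ of the class of $C_M$ is the numerator of $\rho_M$, except that it is twice this when $M$ is a prime $\equiv1\pmod 8$ and $L\le2$. Put
$$R^0=\Res(\cE)+\sum_{M>1}\Z\cdot\frac{C_M}{N/M}.$$

\begin{lem}\label{ann}
We have $[\Ann_\T(\cC):I]=[R:R^1]$. Here $R^1=R^0$, unless $N\in\{p,2p\}$ for a prime $p\equiv1\pmod 8$, in which case $R^1=R^0+\Z\cdot\frac{C_p}{2N/p}$.
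\end{lem}

\begin{proof}
Under $\Div=\bigotimes_{p\mid N}(\Z[1]\oplus\Z[p])$ we have $C_M=\bigotimes_{p\mid M}([1]-[p])\otimes\bigotimes_{p\mid L}[p]$. Hence the $C_M$ with $M>1$ form a basis of $D$. By \eqref{resE}, an operator $T$ multiplies $C_M$ by $a_1(TE_M)$. So $\Ann_\T(\cC)$ is the common kernel of the characters $\chi_{E_M/n_M}$. By Lemma \ref{dual}, the index is that of $\Res(\cE)+\sum\Z\cdot\Res(E_M)/n_M$ in $R$. If $\rho_M=u/v$ in lowest terms, then $\Z\rho_M+\Z=v^{-1}\Z$. Together with \eqref{resE} and the value of $n_M$, this shows that the last lattice is $R^1$.
\end{proof}

\section{The lattice of residues}
Fix a prime $\ell$. We use the Deligne--Rapoport model of $X$ over $\Z_\ell$ \cite{DR73}. It is semistable, and it is smooth if $\ell\nmid N$. The cusps are disjoint sections of its smooth locus. Those with $\ell\nmid w$ meet the component $X_\infty$ of the special fiber that contains $\infty$.

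\subsection{Constant terms}
We recall three facts.
\begin{enumerate}
\item[(a)] If $\omega$ is the dualizing sheaf, the residue map $H^0(\omega(\text{cusps}))\to D_\ell$ is surjective, by duality. So every element of $D_\ell$ is the residue of an integral form. If $\ell\nmid N$ and $N>1$, the integral forms are exactly the sections of $\omega(\text{cusps})$. Since $H^1$ of this sheaf vanishes, every section on the special fiber lifts.
\item[(b)] A meromorphic differential $\eta$ on $X_{\Q_\ell}$ with integral $q$-expansion has a reduction $\bar\eta$ on $X_\infty$. Let $P\in X_\infty$ be a smooth geometric point of the special fiber. The sum of the residues of $\eta$ at the points reducing to $P$ is integral, and it reduces to the residue of $\bar\eta$ at $P$.
\item[(c)] A form on $\Gamma_0(N)$ with $q$-expansion in $\Z_\ell[[q]]$ is an $\ell$-adic modular form of the same weight and of level prime to $\ell$. If such a form of weight $k$ is congruent to $1$ modulo $\ell^m$, then $k$ is divisible by the exponent of $(\Z/\ell^m\Z)^\times$ \cite[\S3.2 and Corollary 4.4.2]{Ka73}. For $k=2$ this says that $\ell^m\mid24$.
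\end{enumerate}

\begin{lem}\label{const}
Let $G\in\cM_\ell$ and $c=a_0(G)$. Then $24c\in\Z_\ell$, and the differential
$$\eta_G=G\,\frac{dq}q+c\,\frac{dj}j$$
has integral $q$-expansion. Moreover, $r_w(G)-cw\in\Z_\ell$ whenever $\ell\nmid w$.
\end{lem}

\begin{proof}
If $c\notin\Z_\ell$, apply (c) to $G/c$ to get the first claim. The normalized Eisenstein series of weights $4$ and $6$ are $\equiv1\pmod{24}$, and $-q\,d\log j/dq$ is the second divided by the first. So
\begin{equation}\label{dj}
dj/j\equiv-dq/q\pmod{24},
\end{equation}
which gives the second claim. The only possible pole of $\eta_G$ in the residue disc of $[w]$ is $[w]$ itself, with residue $r_w(G)-cw$. Now use (b).
\end{proof}

\subsection{Primes not dividing the level}
Suppose that $\ell\in\{2,3\}$ does not divide $N$. The supersingular points of the special fiber are the zeros of $j$. At such a point $P$, given by a curve $B$ with a cyclic subgroup $Y$ of order $N$, the function $j$ vanishes to order
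$$m_P=[\operatorname{Aut}(B):\operatorname{Aut}(B,Y)].$$
This number divides $12$ if $\ell=2$, and it divides $6$ if $\ell=3$.

If $\ell=2$ and $\alpha=2$, an automorphism of order $4$ has an eigenvector in $B[p]$ for each $p\mid N$. Hence some $m_P$ divides $6$. Similarly, if $\ell=3$ and $\beta=1$, an automorphism of order $3$ shows that some $m_P$ divides $2$. In all cases,
\begin{equation}\label{mP}
\operatorname{ord}_\ell(m_P)\le\operatorname{ord}_\ell(\alpha\beta)\quad\text{for some }P.
\end{equation}

\begin{prop}\label{good}
Let $N>1$ and $\ell\nmid N$. Then $R_\ell$ consists of the elements of degree zero in $\Div_\ell+(\alpha\beta)^{-1}\Z_\ell W$. The coefficient of $[1]$ induces an isomorphism $R_\ell/D_\ell\simeq(\alpha\beta)^{-1}\Z_\ell/\Z_\ell$.
\end{prop}

\begin{proof}
By (a) and Lemma \ref{const}, it is enough to show that $a_0(\cM_\ell)=(\alpha\beta)^{-1}\Z_\ell$. This is clear for $\ell\ge5$, so let $\ell\le3$. The residues of $\eta_G$ at the points reducing to a supersingular point $P$ add up to $c\,m_P$. So $\alpha\beta c\in\Z_\ell$, by (b) and \eqref{mP}.

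Conversely, if $\ell=2$ and $\alpha=4$, or if $\ell=3$ and $\beta=3$, one of the forms $F_p$ has a constant term with the required denominator. There remains the case $\ell=\alpha=2$. The quaternion subgroup of $\operatorname{Aut}(B)$ acts irreducibly on $B[p]$ for odd $p$, so every $m_P$ is even. Thus $dj/j$ is regular modulo $2$ away from the cusps. By (a) and \eqref{dj}, it lifts to an integral form $H\equiv1\pmod2$. Take $G=H/2$.
\end{proof}

\subsection{Primes dividing the level}
Let $N=\ell N'$. The idempotent $\lim U_\ell^{n!}$ splits every Hecke module over $\Z_\ell$ into an ordinary part and a non-ordinary part. We mark these by superscripts $\mathrm{o}$ and $\mathrm{n}$.

The ordinary Eisenstein series are spanned by the $E_M$ with $\ell\mid M$, or equally by the $F_\ell(dz)$ with $d\mid N'$. Their residues are the divisors
$$\lambda(x)=\sum_{w\mid N'}x_w([w]-[\ell w]),\qquad x\in\Div(N')\otimes\Q_\ell .$$
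The non-ordinary ones are the series $E(z)-E(\ell z)$, with $E$ an Eisenstein series of level $N'$. If $\Res(E)=x$, then by \eqref{res} this series has residue
$$\iota(x)=\frac{\ell^2-1}{\ell}\sum_{w\mid N'}x_w[\ell w].$$
Note that $\Res(\cE^{\rm n}_\ell)=\iota(\Res\cE(N')_\ell)$.

\begin{prop}\label{ord}
We have $R^{\rm o}_\ell=\lambda\bigl(\Div(N')_\ell+\frac1{24}\Z_\ell W(N')\bigr)$.
\end{prop}

\begin{proof}
Lemma \ref{const} gives one inclusion. The other follows from (a) and the equality $\Res(F_\ell)=\frac{\ell-1}{24}\lambda(W(N'))$.
\end{proof}

On $\ell$-new cusp forms $U_\ell$ has eigenvalues $\pm1$. So every non-ordinary form can be written as $G_1(z)-G_2(\ell z)$, with $G_1$ and $G_2$ of level $N'$. The $e(dz)$ are linearly independent, so the Eisenstein part of such a form determines those of $G_1$ and $G_2$. It follows that $\iota(x)\in R^{\rm n}_\ell$ if and only if there are $G_1,G_2\in M_2(N')\otimes\Q_\ell$ with
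\begin{equation}\label{old}
\Res(G_1)=\Res(G_2)=x,\qquad G_1(z)-G_2(\ell z)\in\Z_\ell[[q]].
\end{equation}
If $x\in R(N')_\ell$, we can satisfy \eqref{old} with $G_1=G_2\in\cM(N')_\ell$.

\begin{prop}\label{odd}
If $\ell$ is odd, then $R^{\rm n}_\ell=\iota(R(N')_\ell)$.
\end{prop}

\begin{proof}
We show that \eqref{old} forces $G_1\in\cM(N')_\ell$. If not, let $k\ge1$ be least with $H=\ell^kG_1\in\cM(N')_\ell$. The series $H-a_0(H)$ is nonzero modulo $\ell$. By \eqref{old} it is killed modulo $\ell$ by $\theta=q\,d/dq$.

Let $A$ be the Hasse invariant. By Katz \cite{Ka77}, $\theta$ raises the weight of a form modulo $\ell$ by $\ell+1$. Also, a form killed by $\theta$ equals $A^sg^\ell$ for some form $g$ and some $0\le s<\ell$. In weight $2<\ell$, the form $g$ must have weight $0$, so the $q$-expansion is constant. This is a contradiction if $H$ is integral.

If $H$ is not integral, then $\ell=3$ by Lemma \ref{const}. Regard $H$ as a form of level $\operatorname{lcm}(N',2)$, and write $H=uF_2+H'$ with $u\in\Z_3^\times$ and $H'$ integral. Ramanujan's congruence $\tau(n)\equiv n\sigma(n)\pmod3$ gives
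$$\theta H'\equiv-u\,\theta F_2\equiv-u\,(\Delta(z)-\Delta(2z))\pmod 3 .$$
The left side has weight $6$ and the right side has weight $12$. So $\Delta(z)-\Delta(2z)$ is divisible by $A$, and the modular unit $y=\Delta(z)/\Delta(2z)$ equals $1$ at the supersingular points. But $j=(y+256)^3/y^2$, so $y=-1$ at these points. This is a contradiction.
\end{proof}

\subsection{The prime $2$ at even level}
Let $N=2N'$ with $N'>1$. Put $\bar X=X_0(N')_{/\F_2}$, and let $\Sigma$ be the sum of its $2^{t-1}$ cusps. For a divisor $Z$ on $\bar X$, let $\mathcal L(Z)$ be its Riemann--Roch space over $\F_2$.

\begin{lem}\label{code}
On $\bar X$ we have $\operatorname{div}(dj/j)=2Z-\Sigma$, where $Z$ is a reduced effective divisor, possibly zero, supported on the supersingular points. Let
$$\cK=\bigl\{(\phi([w]))_{w\mid N'} : \phi\in\mathcal L(Z)\bigr\}\subseteq\Div(N')\otimes\F_2 .$$
Then $\cK$ contains $(1,\dots,1)$, has dimension $2^{t-2}$, and is its own orthogonal complement.
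\end{lem}

\begin{proof}
The widths are odd, so $dj/j$ has a simple pole with residue $1$ at each cusp. At a supersingular point $P$ it has at most a simple pole. Its order there is even, because $m_P$ is even and the derivative of a power series in characteristic $2$ is a square.

Now pull back to $X_1(N'')$, where $N''\ge5$ is an odd multiple of $N'$. By \eqref{dj}, the differential $dj/j$ corresponds to the weight $2$ form $A^2$. Its zeros are double and lie at the supersingular points. A separable pullback cannot lower the order of a zero, so the first assertion follows.

For $\phi,\phi'\in\mathcal L(Z)$, the residue theorem applied to $\phi\phi'\,dj/j$ shows that the two words are orthogonal. Since $2Z-\Sigma$ is canonical, the Riemann--Roch theorem gives
$$\dim\cK=\dim\mathcal L(Z)-\dim\mathcal L(Z-\Sigma)=\tfrac12\deg\Sigma .\qedhere$$
\end{proof}

Let $\widetilde{\cK}=\{x\in D(N')_2 : x\bmod2\in\cK\}$. Every word of $\cK$ is orthogonal to $(1,\dots,1)$, so $\widetilde{\cK}$ maps onto $\cK$.

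\begin{prop}\label{two}
We have $R^{\rm n}_2=\iota(R^\sharp)$, where $R^\sharp=R(N')_2+\frac12\widetilde{\cK}$. Moreover, $[R^\sharp:R(N')_2]=2^b$.
\end{prop}

\begin{proof}
In this proof $\cM_2$, $R_2$ and $D_2$ refer to level $N'$.

Let $x\in\widetilde{\cK}$ reduce to the word of $\phi\in\mathcal L(Z)$. The differentials $\phi^2\,dj/j$ and $\phi\,dj/j$ are sections of $\omega(\Sigma)$, and both have residue $x\bmod2$. By (a) they lift to integral forms $H_1$ and $H_2$. After adding twice an integral form to each, we may assume that $\Res(H_1)=\Res(H_2)=x$. As $H_1(z)\equiv H_2(2z)\pmod2$, the forms $H_i/2$ satisfy \eqref{old} for $x/2$. So $\iota(R^\sharp)$ is contained in the non-ordinary part of $R(N)_2$.

For the converse we need a remark. Let $H\in\cM_2$ have constant term $c$. Then $4c\in\Z_2$ by Proposition \ref{good}. So \eqref{dj} gives $\bar\eta_H=\phi_H\,dj/j$, where $\phi_H$ is a rational function on $\bar X$ with $q$-expansion $H-c\bmod2$. By (b), the residue of $\phi_H\,dj/j$ at a supersingular point $P$ is $c\,m_P\bmod 2$.

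Now suppose that \eqref{old} holds. Let $k\ge0$ be least with $2^kG_2\in\cM_2$. If $k=0$, then $x\in R_2$, so assume that $k\ge1$. Both forms $H_i=2^kG_i$ lie in $\cM_2$. The function $\phi=\phi_{H_2}$ is non-constant, and $\phi_{H_1}=\phi^2$. Since $H_1-H_2$ is an integral cusp form, $(\phi^2-\phi)\,dj/j$ is regular. By Lemma \ref{code}, this implies that $\phi\in\mathcal L(Z)$.

Suppose that $k\ge2$. From $H_1(z)\equiv H_2(2z)\pmod4$ we get
$$T_2H_1\equiv H_2(z)+2H_1(2z)\pmod4 .$$
Hence $H_3=(T_2H_1-H_2)/2$ lies in $\cM_2$, and $\phi_{H_3}=\phi^4$. As $T_2=3$ on $E_2(N')$, the form $H_3-H_1$ is cuspidal. The argument above then gives $\phi^2\in\mathcal L(Z)$. Since $Z$ is reduced, $\phi$ has no poles, which is absurd. So $k=1$.

The differential $\phi\,dj/j$ is regular at the supersingular points, so $a_0(H_2)\,m_P$ is even for all $P$. By \eqref{mP}, we have $a_0(H_2)\in2\alpha^{-1}\Z_2$. By Proposition \ref{good}, we can write $H_2=2G+H$ with $G\in\cM_2$ and $H$ integral. The reduction of $H\,dq/q$ is $(\phi+a_0(H))\,dj/j$. Thus $\Res(H)\in\widetilde{\cK}$, and $x=\Res(G)+\frac12\Res(H)\in R^\sharp$.

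Finally, Proposition \ref{good} shows that
\begin{equation}\label{meet}
2R_2\cap D_2=\{x\in D_2: x\equiv(0,\dots,0)\text{ or }(1,\dots,1)\bmod2\}\subseteq\widetilde{\cK}.
\end{equation}
Therefore $R^\sharp/R_2\simeq\cK/\langle(1,\dots,1)\rangle$, which has order $2^b$.
\end{proof}

\section{The index of an Eisenstein ideal}
We write $\sim$ for equality up to an $\ell$-adic unit.

\subsection{The ideal $I$}

\begin{proof}[Proof of Theorem \ref{A}]
Put $n(N)=[R:\Res(\cE)]$, which is $\#(\T/I)$ by Lemma \ref{dual}. Set $n(1)=h(1)=1$. If $\ell\nmid N$, then Lemma \ref{det} and Proposition \ref{good} give $n(N)\sim\alpha\beta h(N)$, as required.

Let $N=\ell N'$. The lattice $\cE^{\rm o}_\ell$ has the basis $F_\ell(dz)$, $d\mid N'$. By \eqref{res}, the matrix of $\lambda^{-1}\circ\Res$ in this basis is
$\frac{\ell-1}{24}\bigotimes_{p\mid N'}\left(\begin{smallmatrix}1&1\\ p&1/p\end{smallmatrix}\right)$.
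So Proposition \ref{ord} gives
$$
[R^{\rm o}_\ell:\Res(\cE^{\rm o}_\ell)]\sim24^{1-2^{t-1}}\prod_{p\mid N'}(p^2-1)^{2^{t-2}}\sim24\,\frac{h(N)}{h(N')}.
$$
By Propositions \ref{odd} and \ref{two}, and the first case applied to $N'$,
$$[R^{\rm n}_\ell:\Res(\cE^{\rm n}_\ell)]\sim2^b\,n(N')\sim2^b\alpha\beta\,h(N').$$
(If $N'=1$, then $\ell$ is odd and all three terms are units.) The product of the two indices is $\sim24\cdot2^b\alpha\beta\,h(N)$. Since $\ell\mid N$, we have $24\sim\gcd(24,N^3)$.
\end{proof}

\begin{exam}
For $N=6$ and $10$ the formula gives $1$, as it must in genus zero. For $N=14$, $15$ and $21$ we have $\T=\Z$, and it gives $I=(6)$, $(4)$ and $(4)$. For $N=30$ it gives $192$.
\end{exam}

\subsection{The annihilator of the cuspidal group}

\begin{proof}[Proof of Theorem \ref{B}]
We first compare $R_\ell$ with $R^0_\ell$. Suppose that $\ell\nmid N$, so that $R^0_\ell=\Res(\cE_\ell)+D_\ell$. By Proposition \ref{good}, we need only look at the constant terms of elements of $\cE$. The numbers $a_0(F_p)=\frac{p-1}{24}$ generate $(\alpha\beta)^{-1}\Z_\ell/\Z_\ell$, unless $\ell=2$ and every $p\mid N$ is $1\bmod8$. In that case $\alpha=2$, and every element of $\cE$ has $\sum c_d\equiv\sum c_d/d=0\pmod8$. So $R^0_2=D_2$ and $[R_2:R^0_2]=2$.

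Suppose that $N=\ell N'$. The $C_M$ with $\ell\mid M$ span $\lambda(\Div(N'))$, and $\Res(F_\ell)\in R^0$. By Proposition \ref{ord}, the ordinary parts of $R_\ell$ and $R^0_\ell$ therefore agree. The non-ordinary part of $R^0_\ell$ is $\iota(R^0(N')_\ell)$. So Propositions \ref{odd} and \ref{two} give
$$[R_\ell:R^0_\ell]\sim2^b\,[R(N')_\ell:R^0(N')_\ell].$$

Altogether, $[R:R^0]=2^{b+1}$ if all odd prime factors of $N$ are $1\bmod8$, and $[R:R^0]=2^b$ otherwise. In the exceptional case of Lemma \ref{ann}, the equality $R^0(p)_2=D(p)_2$ shows that $[R^1:R^0]=2$. Hence $[R:R^1]=2^{a+b}$ in all cases.
\end{proof}

\subsection{The ideals $I_M$}
By the theorem of Yoo quoted in \S1, the odd part of the index of $I_M$ is that of the numerator of $\rho_M$. So we take $\ell=2$ from now on.

\begin{proof}[Proof of Theorem \ref{C}]
Let $N'$ be the odd part of $N$. Put $\kappa=\alpha$ if $N$ is odd, and $\kappa=8$ if $N$ is even. Let $s\in\Q_2$. By Proposition \ref{good} or Proposition \ref{ord}, we have $sC_N\in R_2$ if and only if
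$$\kappa s\in\Z_2\qquad\text{and}\qquad s(\mu(w)-w)\in\Z_2\ \text{ for all }w\mid N'.$$
The second condition says that $s(p+1)\in\Z_2$ for all $p\mid N'$. If $\alpha=2$, each such $p+1$ is $2\bmod4$. So in every case the two conditions together say that $\delta s\in\Z_2$. Now apply \eqref{resE} and \eqref{indexM}.
\end{proof}

\begin{thm}\label{E}
Let $N=2N'$, and let $M>1$ divide $N'$. The $2$-part of $\#(\T(N)/I_M)$ is $\varepsilon$ times that of $\#(\T(N')/I_M)$, where $\varepsilon\in\{1,2\}$ is determined as follows.
\begin{enumerate}
\item Suppose that $M\ne N'$. Then $\varepsilon=2$ if and only if $\cK$ contains the characteristic function of the set of $w$ divisible by $N'/M$.
\item Suppose that $M=N'$. Then $\varepsilon=2$ if and only if $N'$ has prime factors in both odd classes modulo $4$ and $\cK$ contains the word
$w\mapsto\#\{p\mid w: p\equiv1\bmod4\}\bmod 2$.
\end{enumerate}
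\end{thm}

\begin{proof}
Let $C_M$, $W$ and $R_2$ refer to level $N'$. By \eqref{indexM} and Proposition \ref{two}, $\varepsilon$ is the index of $\Q_2C_M\cap R_2$ in $\Q_2C_M\cap R^\sharp$. It is at most $2$, because $2R^\sharp\subseteq R_2$.

(1) The coefficient of $[1]$ in $C_M$ is zero, so $\Q_2C_M\cap R_2=\Z_2C_M$. By \eqref{meet}, we have $\frac12C_M\in R^\sharp$ if and only if $C_M\in\widetilde{\cK}$.

(2) Here $\Q_2C_M\cap R_2=\delta^{-1}\Z_2C_M$, with $\delta\in\{2,4\}$ taken at level $N'$. So $\varepsilon=2$ if and only if $C_M/\delta\in2R_2+\widetilde{\cK}$. The coefficients of elements of this lattice lie in $2\alpha^{-1}\Z_2$. Hence we must have $\delta=2$ and $\alpha=4$, that is, both classes modulo $4$ must occur. In that case $2R_2$ contains an element congruent to $W/2$ modulo $2\Div_2$. By \eqref{meet}, the condition becomes $(C_M-W)/2\bmod2\in\cK$. Finally, $(\mu(w)-w)/2$ is odd exactly when $w$ has an odd number of prime factors that are $1\bmod4$.
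\end{proof}

\subsection{More on level $2pp'$}

\begin{proof}[Proof of Theorem \ref{D}]
Here $\rho_p=(p-1)(p'^2-1)/8$. Its $2$-part is that of the index of $I_p$ at level $pp'$. Let $x_p$ and $x_{p'}$ be the characteristic functions of the conditions $p\mid w$ and $p'\mid w$. By Theorem \ref{E}, we must show that $x_{p'}\in\cK$ if and only if $\chi(p')=1$, where $\chi=\left(\frac{\cdot}{p}\right)$.

Suppose that $\chi(p')=1$. Consider the Eisenstein series
$$g=\frac{L(0,\chi)}2+\sum_{k\ge1}\sum_{d\mid k}\chi(d)\,q^k$$
of weight $1$, level $p$ and character $\chi$. The class number of $\Q(\sqrt{-p})$ is odd, so $L(0,\chi)\in\Z_2^\times$. By the residue theorem, both constant terms of $g^2\in M_2(p)$ lie in $\frac14\Z_2^\times$. Since $\chi(p')=1$, the constant term of $g(p'z)$ at a cusp of width $w$ on $X_0(pp')$ is that of $g$ divided by $\gcd(p',w)$.

The form $H=(g(z)-g(p'z))^2\in M_2(pp')$ is integral. By the above, $r_w(H)=0$ if $p'\nmid w$, while $r_w(H)$ is a unit times $(p'-1)^2/4$ if $p'\mid w$. So $\Res(H)\equiv x_{p'}\pmod2$. Modulo $2$, $H$ is a power series in $q^2$. The function $(H\,dq/q)/(dj/j)$ on $\bar X$ thus has derivative zero, and so it is a square $\phi^2$. By Lemma \ref{code}, $\phi\in\mathcal L(Z)$, and its word is $x_{p'}$.

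Suppose that $\chi(p')=-1$. By quadratic reciprocity, $p$ is a square modulo $p'$. So $x_p\in\cK$ by the case just treated. The words $x_p$ and $x_{p'}$ are not orthogonal, and therefore $x_{p'}\notin\cK$.
\end{proof}

\begin{exam}
For $N=42$, the ideal $I_3$ has index $24$, whereas the class of $C_3$ has order $12$. The congruence modulo $8$ comes from the newform of level $21$, which has $a_3=1$, $a_5=-2$, $a_7=-1$, $a_{11}=4$ and $a_{13}=-2$. It is not detected by $I_3$ at level $21$, because $a_2=-1\not\equiv3\pmod8$.
\end{exam}

\begin{thebibliography}{99}
\bibitem{DR73} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. \textbf{349} (1973), 143--316.

\bibitem{Ka73} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. \textbf{350} (1973), 69--190.

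\bibitem{Ka77} N.~Katz, \emph{A result on modular forms in characteristic $p$}, Modular functions of one variable V, Lecture Notes in Math. \textbf{601} (1977), 53--61.

\bibitem{M77} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{NNWZZ} F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem{Oh14} M.~Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. \textbf{37} (2014), 273--318.

\bibitem{RW22} K.~Ribet and P.~Wake, \emph{Another look at rational torsion of modular Jacobians}, Proc. Natl. Acad. Sci. USA \textbf{119} (2022).

\bibitem{Y1} H.~Yoo, \emph{The index of an Eisenstein ideal and multiplicity one}, Math. Z. \textbf{282} (2016), 1097--1116.

\bibitem{Y2} H.~Yoo, \emph{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, Israel J. Math. \textbf{214} (2016), 359--377.
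\end{thebibliography}
\end{document}
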